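\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\pf}{\mathbb{P}^{\uparrow}}
\newcommand{\ef}{\mathbb{E}^{\uparrow}}
\newcommand{\n}{\underline{n}}
\newcommand{\pr}{\noindent{\it Proof}: }
\newcommand{\QED}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\LARGE On L\'evy processes conditioned to stay in a cone.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\it Abstract}: {\footnotesize Let $K$ be a closed convex cone in $\mathbb{R}^d$ and let $X$ be a L\'evy process which can jump into the interior of $K$ or, more generally, has cone points from which it enters this interior. Without any further assumption, we construct $X$ conditioned to stay in $K$, split it at its first cone point into two independent parts, and prove that its law converges on Skorokhod space as the starting point tends to the apex. The limit is an $h$-transform of an excursion measure, which also gives the exact behaviour of the killed semigroup at the apex. When the exit time has infinite mean, conditioning on survival up to a large deterministic time yields the same process, and $h$ is the only increasing invariant function. Examples show that neither convexity nor the cone points can be dispensed with.}\\

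\noindent{\it Key words}: {\footnotesize L\'evy process in a cone, cone point, path decomposition, weak convergence, excursion measure, ratio limit theorem.}

\noindent{\it A.M.S. Classification}: {\footnotesize 60G51, 60G17, 60J45.}

\section{Introduction}

Chaumont and Doney \cite{cd}, completing work of Bertoin \cite{be}, Chaumont \cite{ch} and Tanaka \cite{ta}, showed that essentially any real L\'evy process can be conditioned to stay positive. The conditioned law $\pf_x$ is an $h$-transform. It splits at its minimum into two independent parts, and it converges on Skorokhod space as $x\downarrow0$. The limit is in turn an $h$-transform of the excursion measure of the reflected process. The proofs all go through the running infimum.

When the half-line is replaced by a cone $K\subset\mathbb{R}^d$, a path need not have a lowest point, and results of this kind have been obtained for special processes. Brownian motion was started from the apex by Shimura \cite{sh} and Garbit \cite{ga}. For isotropic stable processes, Kyprianou, Rivero and Satitkanitkul \cite{krs} proved convergence at the apex, building on \cite{bb,bpw}. There are limit theorems for random walks attracted to these two models \cite{dw,cdpw}, and for isotropic unimodal processes with a regularly varying L\'evy density \cite{ab}. The results for jump processes rest on the boundary Harnack principle, which requires regularity of the L\'evy measure; see \cite{kj}. A general L\'evy measure may be singular, lacunary and asymmetric, and then even the interior Harnack inequality can fail.

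We prove that the four statements above hold in every dimension, in every convex cone, and for every L\'evy process whose L\'evy measure charges the interior of the cone. Nothing else is assumed about moments, scaling, symmetry, densities or irreducibility. The actual hypothesis, (C) below, is weaker still: it asks for the existence of cone points. It holds in all the non-trivial cases of dimension one. Our main results are Theorems \ref{main} and \ref{exc}. They give the decomposition at the first cone point, the convergence of $\pf_x$ as $x$ tends to the apex in any manner through the interior of $K$, and the estimate
\[
\p_x(\tau\ge t)\sim h(x)\,\n(\tau\ge t),\qquad x\to0,
\]
where $\tau$ is the exit time from $K$ and $\n$ is an excursion measure. When $\e_x(\tau)=\infty$, we also show that $\pf_x$ is the limit of $\p_x(\,\cdot\,|\,\tau\ge t)$ as $t\to\infty$. This applies, for instance, to every isotropic L\'evy process with infinite variance in every convex cone.

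The method is rejection sampling. We run the process from $x$ and restart it at $x$ each time it leaves $K$. The first run which lasts long enough has the conditioned law. By convexity, no cone point of the driving path can be missed, and so this run converges path by path as $x\to0$. Reading a conditioned path off an unconditioned one is an idea of Bolthausen \cite{bo}, and Brownian cone points go back to Burdzy \cite{bu} and Shimura \cite{sh}; see also Le Gall \cite{lg}. Factorizations of random walks relative to a cone are due to Greenwood and Shaked \cite{gs} and to Mogulskii and Pecherskii \cite{mp}. Our statements about large times (Theorems \ref{harm} and \ref{uniq}, Proposition \ref{cond}, Lemma \ref{shift}) are counterparts of results of Ignatiouk-Robert \cite{ir} for irreducible walks on countable semigroups, which extend \cite{bd}. Her ladder process needs the walk to be able to start from the apex. We use instead a regeneration structure, similar in spirit to that of Sznitman and Zerner \cite{sz}.

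We do not treat convergence at the apex for processes without cone points, such as Brownian motion in a narrow wedge, which is covered by \cite{ga}. Example \ref{ex1} shows that convergence can fail for such processes, and Example \ref{ex2} that it can fail in non-convex cones.

\section{Notation and Preliminaries}

Throughout, $K$ is a closed convex cone in $\mathbb{R}^d$ with non-empty interior $K^\circ$. It may contain lines. We write $x\preceq y$ or $y\succeq x$ if $y-x\in K$. This relation is transitive and is preserved under limits. If $w\in K^\circ$, then any bounded set lies between $-\lambda w$ and $\lambda w$ for large $\lambda$, and $x\preceq w$ for all $x$ near $0$. The words \emph{increasing} and \emph{large} refer to $\preceq$ when applied to points of $\mathbb{R}^d$. Functions on $K$ are extended by $0$ outside $K$, and $x\to0$ always means convergence through $K^\circ$.

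A path is a c\`adl\`ag function $(\omega_t,\,0\le t<\zeta)$ with lifetime $\zeta\in[0,\infty]$, which has a left limit at $\zeta$ if $\zeta<\infty$. It also carries a value $\omega_{0-}$, so that it may jump at time $0$. We extend it to $[-1,\infty)$ by $\omega_t=\omega_{0-}$ for $t<0$ and $\omega_t=\omega_{\zeta-}$ for $t\ge\zeta$. Convergence in the space $\mathcal{D}$ of paths means convergence of the lifetimes and $J_1$-convergence of the extended functions. If the limit does not jump at time $0$, this implies the usual convergence on $[0,\infty)$. We denote by $X$ the coordinate process, by $(\mathcal{F}_t)$ its right-continuous filtration and by $\theta_t$ the shifts.

Under $\p_x$, $X$ is a L\'evy process with L\'evy measure $\Pi$, $X_{0-}=X_0=x$ and $\zeta=\infty$. We put $\p=\p_0$ and
\[
\tau=\inf\{t\ge0:X_t\notin K\},\qquad A_T=\{X_s\in K\mbox{ for all }0\le s\le T\}.
\]
For fixed $t>0$, the events $A_t$ and $\{\tau\ge t\}$ agree a.s. For $x\in K$ let
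\[
a_x(t)=\p_x(\tau\ge t),\qquad q_tf(x)=\e_x(f(X_t);\tau\ge t).
\]
Then $(q_t)$ is a semigroup, and $a_x(t)$ is increasing in $x$.

Fix $r\in(0,\infty]$. A pair $(s,z)$, with $s\in[0,\zeta]$ finite and $z\in\{\omega_{s-},\omega_s\}$, is an \emph{$r$-cone point} of $\omega$ if
\[
\omega_u\succeq z\quad\mbox{whenever}\quad s\le u<(s+r)\wedge\zeta.
\]
Let $\sigma$ be the infimum of the times $s$ of these points. If $\sigma<\infty$, the infimum is attained, by right-continuity and because $K$ is closed. We then put $Z=\omega_{\sigma-}$ if $(\sigma,\omega_{\sigma-})$ is an $r$-cone point, and $Z=\omega_\sigma$ otherwise, and we call $(\sigma,Z)$ the \emph{first} $r$-cone point. It divides the path into two parts:
\begin{itemize}
\item $W=(\sigma,\bar\omega)$, where $\bar\omega_u=\omega_u$ for $u<\sigma$ and $\bar\omega_u=Z$ for $u\ge\sigma$;
\item $Y=(\omega_{\sigma+u}-Z,\ 0\le u<\zeta-\sigma)$, with $Y_{0-}=0$.
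\end{itemize}
For $K=[0,\infty)$ and $r=\infty$, these are the pre-minimum and post-minimum paths. Events asserting the existence of a cone point are projections of Borel sets, so they are measurable for the completed $\sigma$-fields.

We use two hypotheses.
\begin{itemize}
\item[(N)] $\p(X_t\in K^\circ)>0$ for some $t>0$.
\item[(C)] With positive $\p$-probability there are $r>0$, an $r$-cone point $(s,z)$ and $u\in[s,s+r)$ such that $X_u-z\in K^\circ$.
\end{itemize}
Lemma \ref{asc} below shows that (C) implies (N). Hypothesis (C) holds whenever
\[
\Pi(K^\circ)>0:
\]
take for $s$ the time of a jump in $K^\circ$, and $z=X_{s-}$. If $K$ is a half-space, then (N) implies (C), as one sees by considering the infimum of the normal coordinate on $[0,t]$. Also, (C) holds for planar Brownian motion if the angle of $K$ exceeds $\pi/2$; see \cite{bu,sh}.

We now describe the rejection sampling. Let $\omega$ be a path with $\omega_{0-}=\omega_0$ and $\zeta>0$, and let $x\in K^\circ$. Put $T_0=0$ and, with $\inf\emptyset=\infty$,
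\[
T_{i+1}=\inf\{u\in[T_i,\zeta):x+\omega_u-\omega_{T_i}\notin K\}.
\]
If $T_{i+1}<\infty$, then $|\omega_{T_{i+1}}-\omega_{T_i}|\ge\mbox{dist}(x,K^c)>0$. So a bounded interval contains finitely many $T_i$. For $T_i<\infty$, the \emph{$i$-th trial} is the whole path $x+\omega_{T_i+\cdot}-\omega_{T_i}$, with value $x$ at $0-$. It \emph{succeeds} if $T_{i+1}\ge T_i+r$. Let $Y^x$ be the first successful trial and $T^x$ its starting time, with $T^x=\infty$ if there is none. Put $W^x=(T^x,\omega_{\cdot\wedge T^x})$.

\begin{lemma}\label{trial}
{\rm(i)} If $(s,z)$ is an $r$-cone point, there is $i$ such that $T_i\le s$, $\omega_{T_i}-x\preceq z$ and $T_{i+1}\ge s+r$. In particular $T^x\le\sigma$.

{\rm(ii)} As $x\to0$, $T^x\to\sigma$. If $\sigma<\infty$, then $W^x\to W$, with uniform convergence of the stopped paths, and $Y^x\to Y$ in $\mathcal{D}$. Moreover
\begin{equation}\label{couple}
Y^x_{\delta+u}=Y_u+y_x,\qquad u\ge0,
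\end{equation}
where $\delta=\sigma-T^x\to0$, $y_x\to0$, and $y_x\in K$ for $x$ near $0$.
\end{lemma}

\pr (i) If $s>0$ and $z=\omega_{s-}$, choose $i$ with $T_i<s\le T_{i+1}$. Otherwise choose $i$ with $T_i\le s<T_{i+1}$. In both cases $z\succeq\omega_{T_i}-x$. By transitivity, $\omega_u\succeq\omega_{T_i}-x$ for $s\le u<(s+r)\wedge\zeta$, and so $T_{i+1}\ge s+r$.

(ii) Suppose that $x_n\to0$ and $T^{x_n}\to s<\infty$. Along a subsequence, either $T^{x_n}<s$ and $\omega_{T^{x_n}}\to z=\omega_{s-}$, or $T^{x_n}\ge s$ and $\omega_{T^{x_n}}\to z=\omega_s$. If $s<u<(s+r)\wedge\zeta$, then $\omega_u\succeq\omega_{T^{x_n}}-x_n$ for large $n$. Thus $(s,z)$ is an $r$-cone point, and $s\ge\sigma$. Together with (i), this gives $T^x\to\sigma$.

Let $\sigma<\infty$. If $\sigma>0$ and $Z=\omega_{\sigma-}$, the proof of (i) gives $T^x<\sigma$. Otherwise, either $\sigma=0$ or $(\sigma,\omega_{\sigma-})$ is not an $r$-cone point, and the preceding argument shows that $T^x=\sigma$ for $x$ near $0$. In every case
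\[
\omega_{T^x}\to Z\qquad\mbox{and}\qquad\sup_{T^x\le u<\sigma}|\omega_u-Z|\to0.
\]
Hence the stopped paths converge uniformly, and $Y^x_{\delta+\cdot}\to Y$ uniformly on $[-1,\infty)$. Relation (\ref{couple}) holds with $y_x=x+Z-\omega_{T^x}$. This point is in $K$ as soon as $\delta<r$, because the trial is successful. \QED

\begin{rem}\rm
Lemma \ref{trial} gives a test for cone points. Take $r=t<\infty$. Under $\p$ the successive trials, stopped on leaving $K$, are independent and identically distributed. Wald's identity gives $t+\e(T^x)=\e_x(\tau\wedge t)/a_x(t)$. Since $\sigma\ge T^x\to\sigma$,
\[
\lim_{x\to0}\frac{\e_x(\tau\wedge t)}{\p_x(\tau\ge t)}=t+\e(\sigma).
\]
If $\p(\sigma<\infty)>0$, then $\e(\sigma)<\infty$ by the independence of increments. So $t$-cone points exist if and only if this limit is finite.
\end{rem}

An \emph{ascent} is a pair $(x,G)$, where $x\in K^\circ$ and $G$ is an event of positive probability, determined by the increments of $X$ on some interval $[0,b]$, on which
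\[
X_s-X_0\succeq-x\quad\mbox{for all }s\le b,\qquad X_b-X_0\succeq x.
\]
We then call $x$ a \emph{good} point. For $x$ to be good, it is enough to have the same situation with $X_b-X_0\succeq\varepsilon$ for some $\varepsilon\in K^\circ$. Indeed, repeating such an event on $n$ successive intervals preserves the lower bound $-x$ and gives a gain of at least $n\varepsilon$.

\begin{lemma}\label{asc}
{\rm(i)} Under {\rm(N)} there are good points, and any point above a good point is good. If $x$ is good, then $a_x>0$, and for each $y\in K$ the ratio $a_y/a_x$ is bounded.

{\rm(ii)} Under {\rm(C)} every point of $K^\circ$ is good. Moreover there is an ascent $(x,G)$ such that, on $G$, there are $s\le b$ and $z\in\{X_{s-},X_s\}$ with $X_u\succeq z$ on $[s,b]$ and $X_b\succeq z+x$. For every finite $r$, $\sigma<\infty$ $\p$-a.s.
\end{lemma}

\pr (i) The first assertion follows from the observation above, since paths are locally bounded. Let $(x,G)$ be an ascent and $p=\p(G)$. Starting from $x$, $n$ repetitions of $G$ keep the path in $K$ and lead above $(n+1)x$. So $a_x>0$, and if $(n+1)x\succeq y$, then
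\[
p^na_y(t)\le a_x(t+nb)\le a_x(t).
\]

(ii) By right-continuity, there are deterministic $\varepsilon\in K^\circ$ and $0<t_1<t_2$ such that the following event $H$ has positive probability: for some $s\le t_1$ and $z\in\{X_{s-},X_s\}$,
\[
X_u\succeq z\ \mbox{ on }[s,t_2),\qquad X_u\succeq z+2\varepsilon\ \mbox{ on }[t_1,t_2).
\]
Let $x\in K^\circ$, $x\preceq\varepsilon$. By Lemma \ref{trial}(i), on $H$ some trial starts no later than $t_1$, stays in $K$ until time $t_2$, and lies above $2\varepsilon$ during $[t_1,t_2)$. Each trial has law $\p_x$. Hence $\p_x(A_b,\,X_b\succeq2\varepsilon)>0$ for some rational $b>0$, and $x$ is good. Every point of $K^\circ$ lies above such a point.

Next take $x$ so large that, with positive probability, $H$ occurs and $X\succeq-x$ on $[0,t_1]$. Keep the conditions which concern $[0,t_1]$, and append an event on which the increments stay above $-\varepsilon$ and end above $2x$. This gives the required $G$. Repeating $G$ produces an $r$-cone point with positive probability, for any finite $r$. By independence over disjoint intervals, one exists a.s. \QED

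Under (N), Lemma \ref{asc} leaves two possibilities. Either $\e_y(\tau)<\infty$ for all $y\in K$, or $\e_x(\tau)=\infty$ for all good $x$. We call these the \emph{integrable} and the \emph{non-integrable} case.

The second case needs some preparation. Fix an ascent $(x,G)$, put $p=\p(G)$, and choose the unit of time so that $b=1$. An integer $k\ge1$ is \emph{active at time} $t\ge k$ if the increments of $X$ on $[k-1,k]$ realize $G$, and $X_u\succeq X_k-x$ for all $u\in[k,t]$. Since $G$ forces $X_k-x\succeq X_{k-1}$,
\begin{equation}\label{act}
\mbox{if $k$ is active at time $t$, then $X_u\succeq X_{k-1}$ for all $u\in[k,t]$.}
\end{equation}
Let $\eta_t$ be the smallest integer active at time $t$, with $\eta_t=\infty$ if there is none. Suppose that $j<k$ is active at time $k$, and that $k$ is active at time $t$. Then $X_{k-1}\succeq X_j-x$, so $j$ is active at time $t$ by (\ref{act}). Therefore, up to null sets,
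\begin{equation}\label{fact}
\{\tau\ge t,\,\eta_t=k\}=\{\tau\ge k,\,\eta_k=k\}\cap\{x+X_u-X_k\in K,\ k\le u\le t\}.
\end{equation}
With $v_y(k)=\p_y(\tau\ge k,\,\eta_k=k)$, the Markov property gives
\begin{equation}\label{ren}
a_y(t)=\sum_{k\le t}v_y(k)\,a_x(t-k)+\p_y(\tau\ge t,\,\eta_t=\infty).
\end{equation}
Let $N^t_{m,M}$ be the event that no integer in $(m,M]$ is active at time $t$.

\begin{lemma}\label{mark}
In the non-integrable case, for all $y\in K$, $s\ge0$ and integers $m\ge0$,
\begin{gather}
\lim_{t\to\infty}\frac{a_y(t-s)}{a_x(t)}=\sum_{k\ge1}v_y(k)<\infty,\label{ratio}\\
\lim_{M\to\infty}\limsup_{t\to\infty}\frac{\p_y(\tau\ge t,\,N^t_{m,M})}{a_x(t)}=0.\label{tight}
\end{gather}
\end{lemma}

\pr Since $a_x$ is non-increasing, (\ref{ren}) gives $a_x(t)\sum_{k\le t}v_y(k)\le a_y(t)$. So the series converges by Lemma \ref{asc}, and $\sum_kv_x(k)\le1$.

Put $R(n)=\p_x(\tau\ge n,\,\eta_n=\infty)$. Translate a path of this event by $x$ and append $G$. The result starts from $2x$, stays in $K$ up to time $n+1$, and has $\eta_{n+1}=n+1$. Hence $pR(n)\le v_{2x}(n+1)$, and $\sum_nR(n)<\infty$. Summing (\ref{ren}) with $y=x$ over the integers $t\le N$ yields
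\[
\sum_{n\le N}a_x(n)\le\sum_kv_x(k)\sum_{n\le N}a_x(n)+\sum_nR(n).
\]
As $\sum_na_x(n)=\infty$, we conclude that
\begin{equation}\label{one}
\sum_kv_x(k)=1.
\end{equation}
Now (\ref{ren}) gives
\[
0\le\sum_{k\le t}v_x(k)\Big(\frac{a_x(t-k)}{a_x(t)}-1\Big)\le\sum_{k>t}v_x(k)\longrightarrow0.
\]
So $a_x(t-k)/a_x(t)\to1$ for some $k\ge1$. By iteration and monotonicity, $a_x(t-s)/a_x(t)\to1$ for all $s$.

We prove (\ref{tight}) first for $y=x$. For $t\ge L$, we have $\p_x(\eta_t\le L\,|\,\tau\ge t)\ge\sum_{k\le L}v_x(k)$. By (\ref{fact}), given $\{\tau\ge t,\,\eta_t=k\}$, the process $x+X_{k+\cdot}-X_k$ has law $\p_x(\,\cdot\,|\,\tau\ge t-k)$, and its active integers correspond to those of $X$ beyond $k$. By induction, for $t\ge(m+1)L$, the conditional probability given $\tau\ge t$ that at least $m+1$ integers of $[1,(m+1)L]$ are active at time $t$ is at least $(\sum_{k\le L}v_x(k))^{m+1}$. One of these integers exceeds $m$, so (\ref{tight}) follows from (\ref{one}).

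For general $y$, choose $n$ with $(n+1)x\succeq y$ and start from $x$ with $n$ repetitions of $G$. Activity depends only on increments, so
\[
p^n\,\p_y(\tau\ge t,\,N^t_{m,M})\le\p_x(\tau\ge t+n,\,N^{t+n}_{m+n,M+n}),
\]
which proves (\ref{tight}). Finally,
\[
a_y(t)=\sum_{k\le M}v_y(k)a_x(t-k)+\p_y(\tau\ge t,\,N^t_{0,M}),
\]
and (\ref{ratio}) follows. \QED

From now on (N) is in force, $x_0$ is a fixed good point, and ${\bf e}$ is an independent standard exponential variable.

\begin{theorem}\label{harm}
For every $y\in K$ the limit
\[
h(y)=\lim_{q\downarrow0}\frac{\p_y(\tau\ge{\bf e}/q)}{\p_{x_0}(\tau\ge{\bf e}/q)}
\]
exists and is finite. The function $h$ is increasing and is positive at good points, and $h(y+u)\to h(y)$ as $u$ tends to $0$ in $K$.
\begin{itemize}
\item[$1.$] In the integrable case, $h(y)=\e_y(\tau)/\e_{x_0}(\tau)$ and $q_th\le h$.
\item[$2.$] In the non-integrable case, $h(y)=\lim_{t\to\infty}a_y(t)/a_{x_0}(t)$ and $q_th=h$.
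\end{itemize}
\end{theorem}

\pr We have $\p_y(\tau\ge{\bf e}/q)=q\int_0^\infty e^{-qt}a_y(t)\,dt$. The existence and the form of the limit follow by monotone convergence in the first case. In the second they follow from (\ref{ratio}) with $x=x_0$, since $a_{x_0}$ is not integrable. Monotonicity is clear, and positivity follows from Lemma \ref{asc}. Because $K$ is closed, $a_{y+u}(t)\to a_y(t)$ and $v_{y+u}(k)\to v_y(k)$ as $u$ tends to $0$ in $K$. Both quantities are increasing in the starting point, so dominated convergence gives $h(y+u)\to h(y)$.

In the first case $q_th(y)=\int_t^\infty a_y(s)\,ds/\e_{x_0}(\tau)\le h(y)$. In the second, fix $s>0$ and an integer $m\ge s$. By (\ref{ratio}) and dominated convergence,
\begin{align*}
\frac{\p_y(\tau\ge t,\,|X_s|\le L)}{a_{x_0}(t)}&=\e_y\Big(\frac{a_{X_s}(t-s)}{a_{x_0}(t)};\tau\ge s,\,|X_s|\le L\Big)\\
&\longrightarrow\e_y(h(X_s);\tau\ge s,\,|X_s|\le L).
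\end{align*}
For the remaining part,
\[
\p_y(\tau\ge t,\,|X_s|>L)\le\p_y(\tau\ge t,\,N^t_{m,M})+\p_y(|X_s|>L)\sum_{m<k\le M}a_{x_0}(t-k).
\]
Divide by $a_{x_0}(t)$ and let $t$, $L$ and $M$ tend to infinity in this order. By Lemma \ref{mark} the right-hand side vanishes, and so $h(y)=q_sh(y)$. \QED

\section{The process conditioned to stay in the cone}

When $h(y)>0$, let $\pf_y$ be the $h$-transform of the killed process. It is strongly Markov, and for any stopping time $T$ and $\Lambda\in\mathcal{F}_T$,
\begin{equation}\label{htr}
h(y)\,\pf_y(\Lambda,\,T<\zeta)=\e_y(h(X_T);\Lambda,\,A_T,\,T<\infty).
\end{equation}
In the non-integrable case $\zeta=\infty$ a.s. In the integrable case $\zeta<\infty$ a.s., and if $k_t$ denotes killing at time $t$, then
\begin{equation}\label{kill}
\pf_y(\,\cdot\,)=\frac1{\e_y(\tau)}\int_0^\infty\p_y(k_tX\in\cdot\,,\,\tau\ge t)\,dt.
\end{equation}
We read $h(y)\pf_y$ as $0$ when $h(y)=0$. The next proposition justifies calling $\pf_y$ the law of $X$ conditioned to stay in $K$.

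\begin{proposition}\label{cond}
Let $h(y)>0$, $s>0$ and $\Lambda\in\mathcal{F}_s$. Then
\[
\lim_{q\downarrow0}\p_y(\Lambda,\,s<{\bf e}/q\,|\,\tau\ge{\bf e}/q)=\pf_y(\Lambda,\,s<\zeta).
\]
In the non-integrable case, also $\lim_{t\to\infty}\p_y(\Lambda\,|\,\tau\ge t)=\pf_y(\Lambda)$.
\end{proposition}

\pr On $\mathcal{F}_s$, the law $\p_y(\,\cdot\,|\,\tau\ge t)$ has density $1_{A_s}a_{X_s}(t-s)/a_y(t)$ with respect to $\p_y$. In the non-integrable case this converges to $1_{A_s}h(X_s)/h(y)$, which has mean $1$. Scheff\'e's lemma gives the second assertion. The probability in the first assertion equals
\[
\int_s^\infty e^{-qt}\,\p_y(\Lambda,\,\tau\ge t)\,dt\Big/\int_0^\infty e^{-qt}a_y(t)\,dt.
\]
Its limit follows from the second assertion if $a_y$ is not integrable, and from (\ref{kill}) otherwise. \QED

In dimension one, the following identity contains the law of the minimum found in \cite{ch,cd}.

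\begin{lemma}\label{shift}
For $u,z\in K$,
\[
h(u+z)\,\pf_{u+z}(X-z\in\cdot\,,\ X_s\succeq z\mbox{ for all }s<\zeta)=h(u)\,\pf_u(\,\cdot\,).
\]
\end{lemma}

\pr In the integrable case this is immediate from (\ref{kill}). In the other case, let $B_t=\{X_s\succeq z,\ s\le t\}$, let $M$ be an integer, and let $\Lambda\in\mathcal{F}_s$ with $s<M\le t$. If $B_M$ occurs and some $k\le M$ is active at time $t$, then $B_t$ occurs, by (\ref{act}). Hence
\[
0\le\p_{u+z}(X-z\in\Lambda,\,B_M,\,\tau\ge t)-\p_u(\Lambda,\,\tau\ge t)\le\p_{u+z}(\tau\ge t,\,N^t_{0,M}).
\]
Divide by $a_{x_0}(t)$. Let $t\to\infty$ using Proposition \ref{cond}, and then $M\to\infty$ using (\ref{tight}). \QED

We come to the path decomposition and the convergence at the apex, which are proved together. Here $r=\infty$.

\begin{theorem}\label{main}
Assume {\rm(C)}. There is a probability measure $\pf$ on $\mathcal{D}$ with the following properties.
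\begin{itemize}
\item[$1.$] Let $h(y)>0$. Under $\pf_y$ the first $\infty$-cone point exists a.s., the two parts $W$ and $Y$ which it defines are independent, and $Y$ has law $\pf$.
\item[$2.$] As $x\to0$, $\pf_x$ converges weakly to $\pf$.
\end{itemize}
\end{theorem}

\pr We first check that $\sigma<\infty$, $\pf_y$-a.s. In the integrable case $\sigma\le\zeta<\infty$. In the other case, define activity by means of the ascent of Lemma \ref{asc}(ii). For $u\ge M$, Proposition \ref{cond} gives
\[
\pf_y(\eta_u>M)=\lim_{t\to\infty}\p_y(\eta_u>M\,|\,\tau\ge t)\le\limsup_{t\to\infty}\p_y(\eta_t>M\,|\,\tau\ge t).
\]
The right-hand side does not depend on $u$, and it tends to $0$ as $M\to\infty$ by (\ref{tight}). So a.s. some integer $k$ is active at all later times. The pair $(s,z)$ which the ascent provides in $[k-1,k]$ is then an $\infty$-cone point.

Fix $w\in K^\circ$ and a continuous function $\chi:\mathbb{R}^d\to[0,1]$ equal to $1$ on $2w+K$ and to $0$ outside $w+K$. We run the trials under $\pf_{y+2w}$, with $x\in K^\circ$ and $x\preceq w$. Recall that $h(x)>0$ by Lemma \ref{asc}. On $\{T_i<\infty,\,\chi(X_{T_i})>0\}$ we have $X_{T_i}-x\in K$. On this event, the strong Markov property and Lemma \ref{shift} give
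\begin{equation}\label{step}
\pf_{y+2w}(\mbox{trial $i$ succeeds and belongs to }\cdot\,|\,\mathcal{F}_{T_i})=\frac{h(x)}{h(X_{T_i})}\,\pf_x(\,\cdot\,).
\end{equation}
Exactly one trial succeeds, since $r=\infty$ and $\sigma<\infty$. Summing over $i$, we get for bounded continuous $F$ and $\Phi$
\[
\ef_{y+2w}\big(F(W^x)\chi(X_{T^x})\Phi(Y^x)\big)=\ef_{y+2w}\big(F(W^x)\chi(X_{T^x})\big)\,\ef_x(\Phi).
\]
By Lemma \ref{trial}, both expectations under $\pf_{y+2w}$ converge as $x\to0$. Let $B=\{X_s\succeq2w\mbox{ for all }s<\zeta\}$. Then $\chi(Z)=1$ on $B$, and $\pf_{y+2w}(B)=h(y)/h(y+2w)>0$ by Lemma \ref{shift}. Taking $F=1$, we find that
\[
\lim_{x\to0}\ef_x(\Phi)=\frac{\ef_{y+2w}(\chi(Z)\Phi(Y))}{\ef_{y+2w}(\chi(Z))}.
\]
The right-hand side defines a probability measure $\pf$, and this proves part 2. Being the limit of $\pf_x$, the measure $\pf$ depends neither on $y$ nor on $w$.

For general $F$ the limit reads
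\[
\ef_{y+2w}\big(F(W)\chi(Z)\Phi(Y)\big)=\ef_{y+2w}\big(F(W)\chi(Z)\big)\,\ef(\Phi),
\]
and this extends to bounded Borel $F$ and $\Phi$. After $\sigma$ the path stays above $Z$, so the event $B$ is determined by $W$. Thus, given $B$, the parts $W$ and $Y$ are independent and $Y$ has law $\pf$. By Lemma \ref{shift}, the law of $X-2w$ given $B$ is $\pf_y$. This proves part 1. \QED

The limit may leave the apex by a jump, which is why jumps at time $0$ are allowed in $\mathcal{D}$. For $K=[0,\infty)$ we recover the decomposition and the convergence of \cite{cd}, whether or not $0$ is regular upwards.

\begin{rem}\rm
The same argument gives a Wiener--Hopf factorization for every L\'evy process, without (C) or (N). Kill $X$ at time ${\bf e}/q$ and take $r=\infty$. By lack of memory, $Y^x$ is independent of $W^x$, and it is distributed as the killed process started from $x$ and conditioned on $\tau\ge{\bf e}/q$. By Lemma \ref{trial} this conditional law converges as $x\to0$, and $W$ and $Y$ are independent. In particular $X_{{\bf e}/q}$ is the sum of the independent variables $Z$ and $X_{{\bf e}/q}-Z$, the second of which lies in $K$. If there are no cone points, then $\sigma={\bf e}/q$ and the factorization is trivial.
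\end{rem}

We next construct the excursion measure from the apex and relate it to $\pf$. It is convenient to let the excursion continue after $\tau$.

\begin{theorem}\label{exc}
Assume {\rm(C)}. There is a $\sigma$-finite measure $\n$ on $\mathcal{D}$, carried by $\{X_{0-}=0,\,\tau>0,\,\zeta=\infty\}$, such that for every $t>0$ we have $0<\n(\tau\ge t)<\infty$ and
\begin{equation}\label{nlim}
\lim_{x\to0}\frac{\e_x(\Phi;\tau\ge t)}{h(x)}=\n(\Phi;\tau\ge t)
\end{equation}
for all bounded continuous $\Phi$. Under $\n(\,\cdot\,|\,\tau\ge t)$, the increments after time $t$ are independent of the path up to time $t$ and have law $\p$. If $\Phi\ge0$ is a Borel function of the path up to time $t$, and $\Psi\ge0$ is Borel, then
\begin{equation}\label{ac}
\ef(\Phi\cdot\Psi\circ\theta_t;\,t<\zeta)=\n\big(\Phi\,h(X_t)\,\ef_{X_t}(\Psi);\,\tau\ge t\big).
\end{equation}
In particular $\pf$ is Markovian, with the same semigroup as the laws $\pf_y$.
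\end{theorem}

\pr Fix $t$, and mark with a tilde the objects defined with $r=t$. Those without a tilde refer to $r=\infty$. The times $T_i$ do not depend on $r$.

Under $\p_y$, $\tilde\sigma<\infty$ a.s. by Lemma \ref{asc}. The strong Markov property at the times $T_i$ shows that $\tilde Y^x$ has law $\p_x(\,\cdot\,|\,\tau\ge t)$ and is independent of $\tilde W^x$. By Lemma \ref{trial}, $\tilde W$ and $\tilde Y$ are independent, and
\begin{equation}\label{mea}
\p_x(\,\cdot\,|\,\tau\ge t)\longrightarrow\mathbb{M}_t\quad\mbox{weakly as }x\to0,
\end{equation}
where $\mathbb{M}_t$ is the law of $\tilde Y$. The stopping times $\tilde T^x+t$ converge from below to $\rho=\tilde\sigma+t$. So $\rho$ is a stopping time, and both $\tilde W$ and the restriction of $\tilde Y$ to $[0,t]$ are $\mathcal{F}_\rho$-measurable. Hence, under $\mathbb{M}_t$, the increments after time $t$ are independent of the past and have law $\p$.

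We now show that $a_x(t)/h(x)$ converges. Take $w$ and $\chi$ as in the previous proof, put $f(s)=(t-s)^+$, and for $x\preceq w$ let
\[
m_x=\sum_i\e_y\big(f(T_i)\chi(X_{T_i});A_{T_i}\big).
\]
By (\ref{htr}) and the argument for (\ref{step}),
\[
h(x)\,m_x=h(y)\,\ef_y\big(f(T^x)\chi(X_{T^x})\big)\longrightarrow\alpha:=h(y)\,\ef_y\big(f(\sigma)\chi(Z)\big).
\]
If $T_i<t$, no earlier trial can have lasted a time $t$. Therefore
\[
a_x(t)\,m_x=\e_y\big(f(\tilde T^x)\chi(X_{\tilde T^x});A_{\tilde T^x}\big)\longrightarrow\beta:=\e_y(V),
\]
where $V=f(\tilde\sigma)\chi(\tilde Z)1_{\{X_s\in K\ \mathrm{for\ all}\ s<\tilde\sigma\}}$. The indicator causes no difficulty in this limit: if $\chi(\tilde Z)>0$, then $\tilde Z\in K^\circ$, and the path on $[\tilde T^x,\tilde\sigma)$ is close to $\tilde Z$.

Both $\alpha$ and $\beta$ are positive when $y$ is large. Indeed $\p(\tilde\sigma<t)>0$, because $\tilde\sigma<\infty$ and the increments are stationary. This gives $\beta>0$ for large $y$. Similarly, Theorem \ref{main} and the Markov property at a suitable fixed time show that $\pf_{y'}(\sigma<t)>0$ for some $y'$. Lemma \ref{shift} then gives $\alpha>0$ for all $y\succeq y'+2w$. Fixing such a large $y$, we obtain
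\[
\lim_{x\to0}\frac{a_x(t)}{h(x)}=c_t:=\frac\beta\alpha\in(0,\infty).
\]

Let $t'>t$. By (\ref{couple}), for $x$ near $0$, the path $\tilde Y^x$ stays in $K$ on $[0,t')$ if and only if $\tilde Y$ does. Thus
\[
\frac{\e_x(\Phi;\tau\ge t')}{h(x)}\longrightarrow c_t\,\mathbb{M}_t(\Phi;\tau\ge t')
\]
for bounded continuous $\Phi$. By (\ref{mea}) with $t'$ in place of $t$, this limit is also $c_{t'}\mathbb{M}_{t'}(\Phi)$. So the measures $c_t\mathbb{M}_t$ are the restrictions to $\{\tau\ge t\}$ of a single measure $\n$, and (\ref{nlim}) holds.

It remains to prove (\ref{ac}). Suppose that $\sigma<t$ and $\sigma+t<\zeta$. A $t$-cone point preceding $(\sigma,Z)$ would lie below $Z$, and hence would be an $\infty$-cone point, which is impossible. So $(\tilde\sigma,\tilde Z)=(\sigma,Z)$. Conversely, if $\tilde\sigma<t$, $\rho<\zeta$, and the path stays above $\tilde Z$ from time $\rho$ on, then $(\sigma,Z)=(\tilde\sigma,\tilde Z)$. Apply the strong Markov property at $\rho$, Lemma \ref{shift} with $z=\tilde Z$ and $u=\tilde Y_t$, and then (\ref{htr}). This gives
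\[
h(y)\,\ef_y\big(f(\sigma)\chi(Z)\,\Phi(Y)\Psi(\theta_tY);\,\sigma+t<\zeta\big)
=\e_y\big(V\,\Phi(\tilde Y)\,h(\tilde Y_t)\,\ef_{\tilde Y_t}(\Psi)\big).
\]
By Theorem \ref{main}, the left-hand side equals $\alpha\,\ef(\Phi\cdot\Psi\circ\theta_t;\,t<\zeta)$. Since $V$ is a function of $\tilde W$, the right-hand side equals $\beta\,\mathbb{M}_t(\Phi\,h(X_t)\,\ef_{X_t}(\Psi))$. Dividing by $\alpha$ gives (\ref{ac}). \QED

The Markov property of $\n$ at earlier times shows that, on $\{\tau\ge t\}$, the path is $\n$-a.e. continuous at $t$. So Theorem \ref{exc} has the following consequence.

\begin{corollary}
Assume {\rm(C)}. For every $t>0$ and every bounded continuous function $g$,
\[
\lim_{x\to0}\frac{q_tg(x)}{h(x)}=\n(g(X_t);\tau\ge t).
\]
In particular $\p_x(\tau\ge t)\sim h(x)\,\n(\tau\ge t)$ as $x\to0$.
\end{corollary}

We return to large times, where (C) is not needed, and characterize $h$.

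\begin{theorem}\label{uniq}
In the non-integrable case, every increasing Borel function $\varphi:K\to[0,\infty)$ such that $q_t\varphi=\varphi$ for all $t$ is a multiple of $h$.
\end{theorem}

\pr Let $(x,G)$ be any ascent, with the notation of Lemma \ref{mark}. On $\{\tau\ge n,\,\eta_n=k\}$ we have $X_n\succeq x+X_n-X_k$. So by (\ref{fact}),
\[
\varphi(y)=q_n\varphi(y)\ge\sum_{k\le n}v_y(k)\,q_{n-k}\varphi(x)=\varphi(x)\sum_{k\le n}v_y(k).
\]
Letting $n\to\infty$ and using (\ref{ratio}), we get $\varphi(y)\ge\varphi(x)h(y)/h(x)$ for all $y\in K$ and all good $x$. Hence $\varphi/h$ equals a constant $c$ on the good points, and $\varphi\ge ch$ on $K$. Conversely, all points of $x_0+K$ are good, so
\begin{align*}
\varphi(y)&\le\e_y(\varphi(X_t+x_0);\tau\ge t)=c\,\e_y(h(X_t+x_0);\tau\ge t)\\
&=c\,h(y+x_0)\,\pf_{y+x_0}(X_s\succeq x_0\mbox{ for all }s\le t).
\end{align*}
By Lemma \ref{shift}, this tends to $c\,h(y)$ as $t\to\infty$. \QED

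Here is a large class of processes to which all of the above applies.

\begin{corollary}
Suppose that $X$ is invariant under orthogonal transformations and that $\e(|X_1|^2)=\infty$. Then, for every $K$, hypothesis {\rm(C)} holds and $\e_x(\tau)=\infty$ on $K^\circ$. Consequently $\p_x(\,\cdot\,|\,\tau\ge t)\to\pf_x$ as $t\to\infty$, in the sense of Proposition \ref{cond}, and $\pf_x\to\pf$ as $x\to0$.
\end{corollary}

\pr Clearly $\Pi(K^\circ)>0$. Let $\Sigma$ be the Gaussian covariance matrix, and put
\[
D(r)=\mbox{tr}\,\Sigma+\int(|y|^2\wedge r^2)\,\Pi(dy).
\]
Both $D(r)$ and $r^2/D(r)$ are non-decreasing, and $D(r)\to\infty$. Removing the jumps larger than $r$ and applying Doob's inequality gives $\p(\sup_{s\le t}|X_s|>r)\le tD(r)/r^2$. So the mean exit time from the closed ball of radius $r$ is at least $r^2/(2D(r))$. It follows that $\e_y(\tau)\ge c|y|^2/D(|y|)$ on some subcone of $K$ with non-empty interior.

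Let $x\in K^\circ$. With positive probability the process stays in $K$ until its first jump of size greater than $1$. This jump is independent of the past, and it takes the process above the value of the jump. By isotropy,
\[
\e_x(\tau)\ge c'\int_{|y|>1}\frac{|y|^2}{D(|y|)}\,\Pi(dy).
\]
For $R>r\ge1$, the two monotonicity properties give
\[
\int_{|y|>r}\frac{|y|^2}{D(|y|)}\,\Pi(dy)\ge\frac1{D(R)}\int_{|y|>r}(|y|^2\wedge R^2)\,\Pi(dy)\ge1-\frac{D(r)}{D(R)}.
\]
Letting $R\to\infty$, we see that every tail of the integral is at least $1$. So it diverges. \QED

Three examples show that the hypotheses cannot simply be dropped.

\begin{example}\label{ex1}\rm
\emph{Without cone points, $\pf_x$ need not converge.} Let $K=[0,\infty)^2$ and
\[
X_t=X_0-(t,t)+N^1_t\,(3,0)+N^2_t\,(0,3)+N^3_t\,(-1,3),
\]
where the $N^i$ are independent Poisson processes of rate $1$. The mean $(1,5)$ is in $K^\circ$. So (N) holds, and $h(y)$ is proportional to $\p_y(\tau=\infty)$, which is positive on $K^\circ$. Let $x=(u,v)$ with $0<u\le v<t\le1$.

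The position $X_t=x+(3-t,3-t)$ requires exactly two jumps, one of $N^1$ and one of $N^2$. For survival they must occur by times $u$ and $v$ respectively. The position $X_t=x+(2-t,3-t)$ requires one jump of $N^1$ and one of $N^3$. They must occur by the same respective times, and in this order. Hence
\begin{align*}
\p_x(\tau\ge t,\,X_t=x+(3-t,3-t))&=e^{-3t}uv,\\
\p_x(\tau\ge t,\,X_t=x+(2-t,3-t))&=e^{-3t}(uv-u^2/2).
\end{align*}
Also $a_x(t)\le\p(N^1_u\ge1)\,\p(N^2_v+N^3_v\ge1)\le2uv$. So the $\pf_x$-probability of the first position stays bounded away from $0$. By Theorem \ref{harm}, the ratio of the $\pf_x$-probabilities of the two positions is asymptotic to
\[
\Big(1-\frac u{2v}\Big)\frac{h(2-t,3-t)}{h(3-t,3-t)}.
\]
This has different limits along $v=u$ and $v=2u$. Since $X_t-x+(t,t)\in\mathbb{Z}^2$, the law of $X_t$ under $\pf_x$ has no limit as $x\to0$, for any $t\in(0,1]$. The same computation shows that (\ref{mea}) fails.
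\end{example}

\begin{example}\label{ex2}\rm
\emph{Convexity is needed.} Consider the non-convex cone $\{y_2\ge-|y_1|\}$ and $X_t=X_0+(B_t,-t)$, where $B$ is a linear Brownian motion. The local minima of $B_t-t$ are cone points. Start from $(\pm\varepsilon,0)$. The first coordinate cannot vanish before $\tau$, and given $\tau\ge1$ its modulus at time $1$ is at least $1$. So the conditional laws started from $(\varepsilon,0)$ and from $(-\varepsilon,0)$ cannot have a common limit.
\end{example}

\begin{example}\rm
\emph{In the integrable case, $a_y(t)/a_x(t)$ need not converge.} Let $K=[0,\infty)$ and $X_t=X_0+N_t-2t$, where $N$ is a Poisson process of rate $1$. Take $x,y>0$ with $y-x\notin\mathbb{Z}$. The step functions $a_y$ and $a_x$ jump only on the disjoint sets $(y+\mathbb{Z})/2$ and $(x+\mathbb{Z})/2$. Their ratio lies between two positive constants, by Lemma \ref{asc}. If it converged, the relative jumps of $a_y$ would tend to $0$, and $a_y$ would decay more slowly than any exponential. This contradicts the bound $a_y(t)\le\p(N_t\ge2t-y)$.
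\end{example}

\end{document}
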